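\documentstyle[12pt]{article}

\begin{document}

\title{The Isgur--Wise Function at All Recoil\\ from Heavy--Light Spectroscopy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We show that the parameters of the heavy--light mass spectrum confine the
Isgur--Wise function between two elementary functions at every recoil. No wave
function is assumed and no expansion in velocity is made. As in the
Bjorken--Uraltsev sum rules, hard gluons are neglected. For representative
inputs the band at maximal recoil is $0.599\le\xi(1.5)\le0.650$, and an exactly
soluble covariant quark model attains every value from $0.605$ to $0.640$.
A new sum rule for radial excitations gives a sharp upper bound on the
curvature. It also raises the lower bound on the heavy baryon slope from $0$ to
the optimal value $1/4$.
\end{abstract}

\section{INTRODUCTION}

The extraction of $V_{cb}$ from exclusive decays requires the response of the
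light constituents of a hadron to a sudden change in the velocity of its heavy
quark. For infinite quark mass this response is a single function of
$w=v\cdot v'$ \cite{iw},
\begin{equation}
\xi(w)=1-\rho^2(w-1)+\frac12\sigma^2(w-1)^2+\ldots ,
\end{equation}
which heavy quark symmetry leaves undetermined. The same constituents produce the
spectrum of excited mesons, so one may ask how much of $\xi$ the spectrum fixes.

Close and Wambach \cite{cw} answered this for the slope within a model. They
boosted the Gaussian wave functions of ref.~\cite{isgw}, kept the Wigner rotation
of the light spin to order $\vec v^{\,2}$, and found $\rho=1.19\pm0.02$, or
$\rho^2\simeq1.42$. The Bakamjian--Thomas models \cite{bt} later treated the boost
exactly. With Godfrey--Isgur spectroscopy they give $\rho^2=1.02$ and
$\sigma^2=1.58$ \cite{radial}. Recent fits to $B\to D\ell\nu$, at finite mass,
give slopes of $1.09$ and $1.16$ (see \cite{choi}). The model results depend on the
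potential and carry no calculable error. Moreover, these models fail the sum rules
that contain the level spacings \cite{btsr}, which are the ones that connect
spectroscopy to form factors.

We first review what is known without a model. The spin-averaged meson mass is
$m_Q+\bar\Lambda+\mu_\pi^2/2m_Q+\ldots$. Let $\Delta$ be a lower bound on the
excitation energy of states with parity opposite to the ground state, and put
\begin{equation}
a=\frac{3\bar\Lambda^2}{2\mu_\pi^2},\qquad b=\frac{\bar\Lambda}{\Delta},\qquad
c=\sqrt{\frac{w+1}{2}} .
\label{abc}
\end{equation}
The sum rules of refs.~\cite{bjorken,uraltsev,voloshin,third} give
\begin{equation}
\rho^2\ge\frac34,\qquad \frac14+\frac a2\le\rho^2\le\frac14+\frac b2 .
\label{window}
\end{equation}
At finite recoil the first three moments of the inclusive spectrum are known
\cite{gk}, and elementary moment inequalities turn them into
\begin{equation}
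1-b(w-1)\le c^2\xi^2\le\left[1+2a\,\frac{w-1}{w+1}\right]^{-1}.
\label{old}
\end{equation}
These two limits separate already at order $(w-1)^2$, even when $a=b$.

Le Yaouanc, Oliver and Raynal proved $\sigma^2\ge(4\rho^2+3\rho^4)/5$
\cite{curv}. They also obtained a Lorentz group representation of $\xi$, which
implies $\xi\le c^{-3}$ \cite{lorentz}. That representation makes no use of
energies, and it allows an arbitrarily large curvature at any slope above $3/4$.
For heavy baryons the corresponding bound on the slope is $\rho_\Lambda^2\ge0$
\cite{baryon}. Dispersive bounds apply to form factors at finite mass and do not
carry over to the limit considered here \cite{flw}.

We combine the Lorentz group with the energy operator. Our main result is that, for
every $w\ge1$,
\begin{equation}
\ell(w)\le\xi(w)\le u(w),
\label{main}
\end{equation}
where
\begin{equation}
\ell(w)=\frac{1-b(c-1)}{c+b(c-1)},\qquad
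u(w)=\frac{1-2a(c-1)\,\ell_+(c)^2}{c}.
\label{lu}
\end{equation}
Here $\ell_+(c)$ means $\max(\ell,0)$ evaluated at recoil $c$ instead of $w$. For
$a=b$ the two limits agree through order $(w-1)^2$. We also bound the curvature from
above and prove $\rho_\Lambda^2\ge1/4$. The window (\ref{window}) is not new, but we
show that it cannot be narrowed using the same inputs.

Section 2 states the assumptions and section 3 proves (\ref{main}). Section 4 derives
the sum rule for radial excitations and its consequences. Section 5 presents a soluble
quark model, which shows how close to optimal the bounds are.

\section{MATCHING THE SPECTRUM AND THE BOOSTS}

We work at infinite quark mass and neglect hard gluon corrections, as in
refs.~\cite{curv,lorentz,baryon}. The light cloud then carries a unitary
representation of the Lorentz group \cite{lorentz}, with generators $\vec J,\vec K$
and
\begin{equation}
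[J_i,K_j]=i\epsilon_{ijk}K_k,\qquad [K_i,K_j]=-i\epsilon_{ijk}J_k .
\end{equation}
The second commutator contains the Wigner rotation, to all orders. Parity reverses
$\vec K$. As in any sum rule for derivatives of $\xi$, we assume that the sums which
occur converge, so that matrix elements can be differentiated with respect to the
velocities.

Let $H$ be the energy of the cloud around a heavy quark at rest. It commutes with
$\vec J$ and with parity. Its ground state $\psi$ has spin $j=1/2$, definite $J_3$ and
parity, and energy $\bar\Lambda>0$. We write ${\cal E}=H-\bar\Lambda\ge0$, with
eigenvalues $\varepsilon_n$. The boosted state $\psi_\theta=e^{-i\theta K_3}\psi$ has
the overlap
\begin{equation}
F(\theta)=\langle\psi_\theta|\psi\rangle=c\,\xi(w),\qquad
w=\cosh\theta,\quad c=\cosh(\theta/2).
\label{F}
\end{equation}
The factor $c$ is the product of the two spinors \cite{lorentz}. By parity, $F$ is real
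and even.

The dynamical input is that the energy operator $H(v)$ for a heavy quark of velocity $v$
is linear in $v$:
\begin{equation}
H(v)=v^0H-\vec v\cdot\vec P .
\label{linear}
\end{equation}
This is the content of the first-moment sum rules of Heavy Quark Effective Theory
\cite{voloshin,gk,jugeau}. To see it, take the current $\bar Q_v\Gamma Q_{v_i}$ between
the ground state at velocity $v_i$ and a state $n$ at velocity $v$. The equation of
motion of $Q_v$ gives
\begin{equation}
(\bar\Lambda+\varepsilon_n)\,\langle n|\bar Q_v\Gamma Q_{v_i}|B\rangle
=v^\mu\,\langle n|\bar Q_v\Gamma(\bar\Lambda v_{i\mu}-iD_\mu)Q_{v_i}|B\rangle .
\end{equation}
Multiply by the amplitude for $n$ to return to the ground state at a third velocity
$v_f$, and sum over $n$ with the closure relation that underlies the Bjorken sum rule.
On the right, $v$ survives only in the explicit $v^\mu$ and in the projector on the heavy
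spin, which factors out of both sides. Hence (\ref{linear}) holds between ground states
of arbitrary velocities. Only these matrix elements and their derivatives are used below.

Since $H(v)$ is the boost of $H$, eq.~(\ref{linear}) makes $(H,\vec P)$ a four-vector:
\begin{equation}
[H,K_i]=iP_i,\qquad [K_i,P_j]=-i\delta_{ij}H,\qquad P_i\psi=-i{\cal E}K_i\psi .
\label{comm}
\end{equation}
We assume nothing about $[P_i,P_j]$ or $[H,P_i]$, which contain the colour fields.

The states $K_i\psi$ are P waves with spin $1/2$ or $3/2$. In terms of the usual
zero-recoil amplitudes $\tau^{(n)}_{1/2}$ and $\tau^{(n)}_{3/2}$, a level contributes
$3|\tau^{(n)}_{1/2}|^2$ or $6|\tau^{(n)}_{3/2}|^2$ to $\sum_i\|K_i\psi\|^2$. The Bjorken,
Voloshin and kinetic sum rules \cite{bjorken,voloshin,third} read
\begin{equation}
\|K_3\psi\|^2=\rho^2-\frac14,\qquad
\langle K_3\psi|{\cal E}K_3\psi\rangle=\frac{\bar\Lambda}{2},\qquad
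\|{\cal E}K_3\psi\|^2=\frac{\mu_\pi^2}{3}.
\label{rules}
\end{equation}
Uraltsev's sum rule \cite{uraltsev}, combined with the first of these, gives
\begin{equation}
\sum_n|\tau_{3/2}^{(n)}|^2=\frac{\rho^2}{3},\qquad
\sum_n|\tau_{1/2}^{(n)}|^2=\frac{\rho^2}{3}-\frac14 .
\label{ural}
\end{equation}

We need one further identity, a collinear case of the non-forward sum rules of
ref.~\cite{jugeau}. The state $\psi_\theta$ is an eigenstate of
$H\cosh\theta-P_3\sinh\theta$ with eigenvalue $\bar\Lambda$. Taking the matrix element of
this operator between $\psi_\theta$ and $\psi$ gives
\begin{equation}
\langle\psi_\theta|P_3\psi\rangle=\bar\Lambda\tanh(\theta/2)\,F(\theta).
\label{key}
\end{equation}

\section{ISGUR--WISE FUNCTION}

The moment inequalities (\ref{old}) use one moving cloud. We instead use two, in the frame
where their velocities $v_\pm$ are opposite, and take the difference
\begin{equation}
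\phi=\psi_{\theta/2}-\psi_{-\theta/2}.
\end{equation}
Its parity is opposite to that of $\psi$, so it contains neither the ground state nor any
radial or D-wave excitation of the same parity. This removes the states responsible for the
loss at order $(w-1)^2$ in (\ref{old}).

Because $\langle\psi|P_3\psi\rangle=0$, each of the two states has mean energy
$\bar\Lambda c$. For the cross term, eq.~(\ref{linear}) gives $2cH=H(v_+)+H(v_-)$. Each
operator on the right acts on its own ground state, so
\begin{equation}
\langle\psi_{\theta/2}|H\psi_{-\theta/2}\rangle
=\bar\Lambda F(\theta)/c=\bar\Lambda\,\xi(w).
\end{equation}
Therefore
\begin{equation}
\|\phi\|^2=2\,[1-c\,\xi(w)],\qquad
\langle\phi|H\phi\rangle=2\bar\Lambda\,[c-\xi(w)].
\label{phi}
\end{equation}
By parity, $\langle\phi|H\phi\rangle\ge(\bar\Lambda+\Delta)\|\phi\|^2$. This says
$b(c-\xi)\ge(b+1)(1-c\xi)$, or
\begin{equation}
\xi(w)\,[c+b(c-1)]\ge1-b(c-1),
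\end{equation}
which is the lower bound in (\ref{main}).

For the upper bound, apply (\ref{key}) at rapidities $\pm\theta/2$:
\begin{equation}
\langle\phi|P_3\psi\rangle=2\bar\Lambda\tanh(\theta/4)\,F(\theta/2).
\end{equation}
Now $\tanh^2(\theta/4)=(c-1)/(c+1)$ and $F(\theta/2)^2=\frac12(c+1)\,\xi(c)^2$. The square
of this matrix element is thus $2\bar\Lambda^2(c-1)\xi(c)^2$. By the Schwarz inequality and
(\ref{rules}) it is at most $\|\phi\|^2\mu_\pi^2/3$. With (\ref{phi}) we obtain
\begin{equation}
c\,\xi(w)\le1-2a(c-1)\,\xi(c)^2 .
\label{double}
\end{equation}
This relation between the form factor at one rapidity and at half that rapidity requires no
gap. Inserting $\xi(c)^2\ge\ell_+(c)^2$ completes the proof of (\ref{main}).

To first order in $w-1$, eq.~(\ref{main}) reproduces the window in (\ref{window}). For $a=b$,
both $c\,\ell$ and $c\,u$ have the expansion
\begin{equation}
1-2a(c-1)+a(2a+1)(c-1)^2+O\left((c-1)^3\right),
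\end{equation}
which is also that of $c^{-2a}$.

In fact $\xi$ is determined exactly in this case. Define
$\chi=K_3\psi-(a/\bar\Lambda){\cal E}K_3\psi$. Eq.~(\ref{rules}) gives
$\|\chi\|^2=\rho^2-\frac14-\frac a2$. From
$F'=i\langle\psi_\theta|K_3\psi\rangle$ and eqs.~(\ref{comm}), (\ref{key}),
\begin{equation}
F'(\theta)+a\tanh(\theta/2)F(\theta)=i\langle\psi_\theta|\chi\rangle .
\end{equation}
Hence $|(c^{2a}F)'|\le c^{2a}\|\chi\|$. Since $c$ increases with $\theta$, integration gives
$|F-c^{-2a}|\le\theta\|\chi\|$. We divide by $c$ and use
$c\ge1+\theta^2/8\ge\theta/\sqrt2$ to find, uniformly in $w$,
\begin{equation}
\left|\,\xi(w)-\left(\frac{2}{w+1}\right)^{a+1/2}\right|
\le\sqrt{2\rho^2-\frac12-a}\ .
\label{rigid}
\end{equation}
The right side vanishes when $\rho^2=\frac14+\frac a2$. If instead
$\rho^2=\frac14+\frac b2$, then
$\langle K_3\psi|({\cal E}-\Delta)K_3\psi\rangle=0$. This forces
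${\cal E}K_3\psi=\Delta K_3\psi$, so $a=b$ and the right side vanishes again.

Thus {\em at either end of the window the Isgur--Wise function is exactly the dipole}
$[2/(w+1)]^{2\rho^2}$. This form has long served as an ansatz, and it was previously derived
for the single value $\rho^2=3/4$ \cite{bps}. The mechanism is the familiar one by which
saturation of an uncertainty relation fixes a wave function.

\section{RADIAL EXCITATIONS AND CURVATURE}

Let $\xi_n(w)$, $n\ge1$, be the form factors to excited states with the spin and parity of
$\psi$. They obey \cite{curv,radial}
\begin{equation}
\sum_{n\ge1}|\xi_n'(1)|^2=\frac53\sigma^2-\frac43\rho^2-\rho^4 .
\label{lor}
\end{equation}
We now evaluate the same sum weighted with the excitation energies. The method is the double
commutator used for the monopole sum rule of nuclear physics \cite{blm}, with the Lorentz
Casimir operator $C=\vec K^2-\vec J^2$ in place of $r^2$.

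Let the spin of $\psi$ be $j=0$ or $1/2$. Expanding the overlap with a radial excitation in
$\theta$ gives $\xi_n'(1)=-\langle n|K_3^2|\psi\rangle$. The quadrupole part of $K_3^2$ has no
matrix element between states of spin $j\le1/2$, so
$\xi_n'(1)=-\frac13\langle n|C|\psi\rangle$. Therefore
\begin{equation}
9\sum_n\varepsilon_n|\xi_n'(1)|^2=\langle C\psi|{\cal E}C\psi\rangle
=\frac12\langle\psi|[C,[H,C]]|\psi\rangle .
\end{equation}
By (\ref{comm}), $[H,C]=i(\vec P\cdot\vec K+\vec K\cdot\vec P)$. Since $C$ commutes with
$\vec K$,
\begin{equation}
[C,[H,C]]=i(\vec Z\cdot\vec K+\vec K\cdot\vec Z),
\end{equation}
where the anti-Hermitian operator $Z_i$ is
\begin{equation}
Z_i=[C,P_i]=-i(K_iH+HK_i)-[\vec J^2,P_i].
\end{equation}
Acting on $\psi$ and using $P_i\psi=-i{\cal E}K_i\psi$, we get
\begin{equation}
Z_i\psi=-iMK_i\psi,\qquad
M=2\bar\Lambda+\left[1+j(j+1)-\vec J^2\right]{\cal E}.
\end{equation}
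The operator $M$ is Hermitian, and so
\begin{equation}
9\sum_n\varepsilon_n|\xi_n'(1)|^2=\sum_i\langle K_i\psi|MK_i\psi\rangle .
\label{master}
\end{equation}

For mesons, $M=2\bar\Lambda+{\cal E}$ on the spin $1/2$ P waves and
$M=2\bar\Lambda-2{\cal E}$ on those of spin $3/2$. By (\ref{rules}), the right side of
(\ref{master}) is
\[
6\bar\Lambda\left(\rho^2-\frac14\right)+\frac32\bar\Lambda
-18\sum_n\varepsilon^{(n)}_{3/2}|\tau_{3/2}^{(n)}|^2 .
\]
With (\ref{ural}) this yields the sum rule
\begin{equation}
\sum_n\varepsilon_n|\xi_n'(1)|^2
=2\sum_n\left(\bar\Lambda-\varepsilon^{(n)}_{3/2}\right)|\tau^{(n)}_{3/2}|^2 .
\label{newsr}
\end{equation}

Let $\Delta_S$ and $\Delta_{3/2}$ be lower bounds on the radial and the $3/2^+$ excitation
energies. The left side of (\ref{newsr}) is at least $\Delta_S$ times the sum (\ref{lor}).
The right side is at most $\frac23(\bar\Lambda-\Delta_{3/2})\rho^2$. Hence
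\begin{equation}
0\le\sigma^2-\frac{4\rho^2+3\rho^4}{5}\le\frac25\,\kappa\rho^2,\qquad
\kappa=\frac{\bar\Lambda-\Delta_{3/2}}{\Delta_S}.
\label{curvature}
\end{equation}
The first inequality is that of ref.~\cite{curv}. The second is new. It involves neither
$\mu_\pi^2$ nor the poorly known $1/2^+$ levels.

For a baryon with a spinless cloud, $F=\xi_\Lambda$ and $\|K_3\psi\|^2=\rho_\Lambda^2$. The
second relation in (\ref{rules}) still holds, with the baryonic $\bar\Lambda$, because it is
the derivative of (\ref{key}) at $\theta=0$. Now $K_i\psi$ has spin 1, so
$M=2\bar\Lambda-{\cal E}$, and (\ref{master}) becomes
\begin{equation}
\sum_n\varepsilon_n|\xi_{\Lambda,n}'(1)|^2
=\frac23\bar\Lambda\left(\rho_\Lambda^2-\frac14\right).
\end{equation}
The left side is non-negative. Without any assumption on the gap, therefore,
\begin{equation}
\rho_\Lambda^2\ge\frac14 .
\label{quarter}
\end{equation}
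The value $1/4$ appears in ref.~\cite{baryon} as a condition on the dipole ansatz. Here it
holds for every baryonic Isgur--Wise function.

The curvature bound extends to finite recoil. Ref.~\cite{lorentz} shows that
$\xi(w)=\langle\xi_x(w)\rangle$, averaged with a probability measure on real $x$, where
\begin{equation}
\xi_x(w)=\frac{1}{(w+1)\sinh\theta}\int_{-\theta}^{\theta}\cosh(s/2)\cos(xs)\,ds .
\label{irr}
\end{equation}
It also shows that $\rho^2=\frac34+\frac13\langle x^2\rangle$ and
$\sigma^2=\frac{15}{16}+\frac{17}{30}\langle x^2\rangle+\frac1{15}\langle x^4\rangle$.
Eq.~(\ref{curvature}) is then the statement ${\rm Var}(x^2)\le6\kappa\rho^2$.

Consider $q(t)=\cos(s\sqrt t)$ for $t\ge0$. With $z=|s|\sqrt t$,
\[
q''(t)=\frac{s^4}{4z^3}\int_0^z r\sin r\,dr\le\frac{s^4}{12}.
\]
On $z\le\pi$ the function $q$ is convex and decreases to its minimum $-1$. Its tangent at any
point of that range therefore lies below $q$ for all $t\ge0$. For a distribution of $t$ with
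mean $\bar t\le\pi^2/s^2$, Taylor's theorem gives
\begin{equation}
0\le\langle q(t)\rangle-q(\bar t)\le\frac{s^4}{24}\,{\rm Var}(t).
\label{lemma}
\end{equation}
We insert this in (\ref{irr}) with $t=x^2$, and use $\cosh(s/2)\le c$ in the remainder. With
$\bar x^2=3\rho^2-\frac94$ and $\bar x\theta\le\pi$, the result is
\begin{equation}
0\le\xi(w)-\xi_{\bar x}(w)\le\frac{\kappa\rho^2\,\theta^5}{20\,c\,\sinh\theta}.
\label{fixed}
\end{equation}
This is a one-parameter form for $\xi$ whose error is bounded by the spectrum.

Eq.~(\ref{lemma}) also removes the gap from the upper bound of section 3. Put
$k=\rho^2-\frac14$. Since $F(\theta/2)=\langle\psi|\cos(\theta K_3/2)|\psi\rangle$, we have
$F(\theta/2)\ge\cos(\theta\sqrt k/2)\ge0$ for $\theta\sqrt k\le\pi$. In that range
(\ref{double}) gives
\begin{equation}
c\,\xi(w)\le1-4a\,\frac{c-1}{c+1}\cos^2\left(\theta\sqrt k/2\right).
\label{nogap}
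\end{equation}

\section{A SOLUBLE QUARK MODEL}

To test the bounds we close the algebra (\ref{comm}) with a linear restoring force:
\begin{equation}
[H,P_i]=-i\omega^2K_i,\qquad [P_i,P_j]=-i\omega^2\epsilon_{ijk}J_k .
\end{equation}
This is the algebra of $SO(3,2)$. Its use as a relativistic oscillator is old, as is the
calculation of form factors as matrix elements of boosts in such groups \cite{group}. We
apply it to the light cloud, with the vector generator playing the role of (\ref{linear}).

The operators $\omega K_i\pm iP_i$ raise and lower $H$ by $\omega$. The positive energy
representation $D(\lambda,j)$ is built on a lowest state of energy $\lambda\omega$ and spin
$j$. It is unitary for $\lambda\ge1$ if $j=1/2$, and for $\lambda\ge1/2$ if $j=0$
\cite{evans}. Parity, relative to the ground state, is $\exp(i\pi{\cal E}/\omega)$. All the
assumptions of section 2 hold.

In this model $\bar\Lambda=\lambda\omega$ and ${\cal E}K_i\psi=\omega K_i\psi$. The P waves
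lie at excitation energy $\omega$, and radial excitations lie at $2\omega$ or above. So
$a=b=\lambda$ and $\chi=0$. For mesons, section 3 gives
\begin{equation}
\xi(w)=\left(\frac2{w+1}\right)^{\lambda+1/2},\qquad
\rho^2=\frac14+\frac\lambda2,\qquad \mu_\pi^2=\frac32\bar\Lambda\omega .
\label{model}
\end{equation}

For $\lambda=\frac32+m/\omega$ the representation is that of one Dirac particle of mass $m$
in an anti-de~Sitter space of radius $1/\omega$ \cite{evans}, whose curvature supplies the
confinement. With the oscillator strength $\beta^2=m\omega$,
\begin{equation}
\rho^2=1+\frac{m}{2\omega}=1+\frac{m^2}{2\beta^2}.
\end{equation}
The last term is the non-relativistic slope. The final formula of ref.~\cite{cw} reduces to
this same expression for $\beta\ll m$, whereas here it holds at any binding strength. A
massless quark gives $\xi=[2/(w+1)]^2$. The same function arises in the Bakamjian--Thomas
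scheme from an exponential wave function \cite{radial}, but the present model also obeys the
energy sum rules.

The model settles three questions of sharpness.

First, suppose we are given $\bar\Lambda$, a lower bound $\Delta$ on the gap and an upper
bound on $\mu_\pi^2$. Every $\lambda$ with $\max(1,a)\le\lambda\le b$, and
$\omega=\bar\Lambda/\lambda$, is compatible with these inputs. So every slope allowed by
(\ref{window}) occurs, and any valid band for $\xi$ must contain all the corresponding dipoles.

Second, $\Delta_{3/2}=\omega$ and $\Delta_S=2\omega$ give $\kappa=\rho^2-\frac34$. The upper
limit in (\ref{curvature}) is then $\sigma^2=\rho^4+\frac12\rho^2$, which is exactly the
curvature of (\ref{model}). That bound is attained for every slope.

Third, $D(\frac12,0)$ gives $\xi_\Lambda=1/c$, whose slope is $1/4$. So (\ref{quarter}) is
optimal.

We finish with an illustration. The inclusive fit of ref.~\cite{fg} gives $m_b=4.573$~GeV and
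$\mu_\pi^2=0.454\pm0.043$~GeV$^2$ in the kinetic scheme at 1~GeV, corresponding to
$\bar\Lambda\simeq0.69$~GeV. Treating the resonances as narrow, we take the round values
\[
\bar\Lambda=0.70\ {\rm GeV},\qquad \mu_\pi^2\le0.49\ {\rm GeV}^2,
\]
\[
\Delta=\Delta_{3/2}=0.40\ {\rm GeV},\qquad \Delta_S=0.60\ {\rm GeV}.
\]
Then $a=3/2$, $b=7/4$, $\kappa=1/2$ and $1\le\rho^2\le9/8$. The slope of ref.~\cite{cw} would
require a gap of at most $0.30$~GeV. Evaluating the closed formulas gives:

\begin{center}
\begin{tabular}{c|c|c|c|c|c}
$w$ & earlier lower & $\ell(w)$ & attained by (\ref{model}) & $u(w)$ & earlier upper\\
\hline
1.1 & 0.895 & 0.896 & 0.896 -- 0.907 & 0.907 & 0.913\\
1.3 & 0.725 & 0.728 & 0.730 -- 0.756 & 0.760 & 0.791\\
1.5 & 0.594 & 0.599 & 0.605 -- 0.640 & 0.650 & 0.707
\end{tabular}
\end{center}

The outer columns are the strongest limits we can extract from earlier work. The upper one is
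(\ref{old}). The lower one is $\xi_{\bar x}$ at $\rho^2=9/8$, which combines
ref.~\cite{lorentz} with Voloshin's bound and is much stronger than (\ref{old}). Most of our
gain is on the upper side. At $w=1.5$ the width in excess of the attained range falls from
$0.078$ to $0.016$, and neither edge could be improved by more than $0.01$.

If the slope is known, the shape is fixed more closely. For $\rho^2=1.05$,
eqs.~(\ref{curvature}) and (\ref{fixed}) give
\begin{equation}
1.50\le\sigma^2\le1.72,\qquad 0.617\le\xi(1.5)\le0.635 .
\end{equation}

\section{CONCLUSIONS}

Close and Wambach showed that one quark model can describe both the spectrum and the slope of
the Isgur--Wise function, provided the boost is treated carefully to order $\vec v^{\,2}$. We
have shown that the connection holds without a model and at every recoil. It follows from the
Lorentz algebra together with the linearity of the energy in the heavy quark velocity.

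The band (\ref{main}) is within $0.01$ of the best possible at the recoils and inputs
tabulated. The bounds
\[
\sigma^2\le\frac{4\rho^2+3\rho^4}{5}
+\frac25\,\rho^2\,\frac{\bar\Lambda-\Delta_{3/2}}{\Delta_S},
\qquad \rho_\Lambda^2\ge\frac14
\]
are attained. The measured parameters have $a$ close to $b$, which suggests why the dipole form
has described the meson form factor so well.

There are three limitations. First, like the bounds that they extend, ours neglect $1/m_Q$ and
hard gluon effects. In QCD the sums need a cutoff $\mu$ and acquire corrections of order
$\alpha_s$ and $\alpha_s\mu$. These have been calculated for the lower bound on the curvature
\cite{dorsten}, but we have not calculated them for the new inequalities. Our numbers therefore
show the strength of the bounds and are not a precision determination.

Second, identifying the gaps with resonance masses neglects the continuum of a heavy meson plus
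pions, as in the usual application of Voloshin's bound. Eqs.~(\ref{double}), (\ref{rigid}),
(\ref{newsr}), (\ref{quarter}) and (\ref{nogap}) are free of this approximation. For example,
(\ref{nogap}) gives $\xi(1.5)\le0.652$ from $a=3/2$ and $\rho^2\le9/8$ alone.

Third, the soluble model has equally spaced levels and no spin--orbit splitting. It establishes
that the bounds are sharp or nearly so, and is not a detailed description of the spectrum.

\begin{thebibliography}{30}

\bibitem{iw} N.~Isgur and M.B.~Wise, Phys.\ Lett.\ B237 (1990) 527.
\bibitem{cw} F.E.~Close and A.~Wambach, {\em Quark Model Form Factors for Heavy Quark
Effective Theory}, RAL--93--022 (1993).
\bibitem{isgw} N.~Isgur, D.~Scora, B.~Grinstein and M.B.~Wise, Phys.\ Rev.\ D39 (1989) 799.
\bibitem{bt} A.~Le Yaouanc, L.~Oliver, O.~P\`ene and J.-C.~Raynal, Phys.\ Lett.\ B365 (1996)
319; V.~Mor\'enas et al., hep-ph/9706265.
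\bibitem{radial} D.~Be\v{c}irevi\'c, A.~Le Yaouanc, L.~Oliver and J.-C.~Raynal,
arXiv:1705.05667.
\bibitem{choi} H.-M.~Choi and B.~Pandya, arXiv:2611.10407.
\bibitem{btsr} A.~Le Yaouanc et al., hep-ph/0105247; arXiv:1510.07174; H.-R.~Dong et al.,
arXiv:1407.1152.
\bibitem{bjorken} J.D.~Bjorken, talk at La Thuile (1990); N.~Isgur and M.B.~Wise, Phys.\ Rev.\
D43 (1991) 819.
\bibitem{uraltsev} N.~Uraltsev, Phys.\ Lett.\ B501 (2001) 86.
\bibitem{voloshin} M.B.~Voloshin, Phys.\ Rev.\ D46 (1992) 3062.
\bibitem{third} I.~Bigi, A.~Grozin, M.~Shifman, N.~Uraltsev and A.~Vainshtein, Phys.\ Lett.\
B339 (1994) 160; I.~Bigi, M.~Shifman and N.~Uraltsev, Ann.\ Rev.\ Nucl.\ Part.\ Sci.\ 47
(1997) 591.
\bibitem{gk} A.G.~Grozin and G.P.~Korchemsky, hep-ph/9411323; A.G.~Grozin, {\em Heavy Quark
Effective Theory} (Springer, 2004).
\bibitem{curv} A.~Le Yaouanc, L.~Oliver and J.-C.~Raynal, hep-ph/0307197.
\bibitem{lorentz} A.~Le Yaouanc, L.~Oliver and J.-C.~Raynal, Phys.\ Rev.\ D90 (2014) 114016,
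arXiv:1407.1001; see eqs.~(44), (48), (51) and (63) there.
\bibitem{baryon} N.~Isgur, M.B.~Wise and M.~Youssefmir, Phys.\ Lett.\ B254 (1991) 215;
A.~Le Yaouanc, L.~Oliver and J.-C.~Raynal, arXiv:0808.2983; arXiv:0904.1942.
\bibitem{flw} A.F.~Falk, M.~Luke and M.B.~Wise, hep-ph/9211222.
\bibitem{jugeau} F.~Jugeau, A.~Le Yaouanc, L.~Oliver and J.-C.~Raynal, hep-ph/0407176.
\bibitem{bps} F.~Jugeau, A.~Le Yaouanc, L.~Oliver and J.-C.~Raynal, hep-ph/0604059.
\bibitem{blm} O.~Bohigas, A.M.~Lane and J.~Martorell, Phys.\ Rep.\ 51 (1979) 267.
\bibitem{group} E.~Majorana, Nuovo Cim.\ 9 (1932) 335; A.O.~Barut and H.~Kleinert, Phys.\
Rev.\ 156 (1967) 1546; A.~Bohm, M.~Loewe and P.~Magnollay, Phys.\ Rev.\ Lett.\ 53 (1984) 2292.
\bibitem{evans} P.A.M.~Dirac, J.\ Math.\ Phys.\ 4 (1963) 901; N.T.~Evans, J.\ Math.\ Phys.\ 8
(1967) 170; C.~Fronsdal and R.B.~Haugen, Phys.\ Rev.\ D12 (1975) 3810.
\bibitem{fg} G.~Finauri and P.~Gambino, arXiv:2310.20324.
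\bibitem{dorsten} M.P.~Dorsten, hep-ph/0310025.

\end{thebibliography}
\end{document}
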